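\documentclass[11pt,a4paper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\product}{\texttt{PRODUCT}}
\newcommand{\regression}{\texttt{REGRESSION}}
\newcommand{\determinant}{\texttt{DETERMINANT}}
\newcommand{\chain}{\texttt{CHAIN}}

\title{Unconditional Lower Bounds for Soft Attention Transformers:\\ Perspectives from Algebraic Circuit Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves unconditional superpolynomial lower bounds for softmax Transformers whose tokens carry numbers. We consider three problems: multiplying $n$ matrices of order $3$, solving a well-conditioned least squares problem, and computing a determinant. We show that no Transformer of constant depth and polynomial size decides whether the answer reaches a given threshold. This holds for encoders and decoders, for soft and hard attention, and for arbitrary real weights and position embeddings, even with polynomially many padding and chain-of-thought tokens. We also show that softmax Transformers with weights of at most exponential magnitude cannot approximate the answer: for every depth and polynomial size bound there is a constant $C$ such that error below $n^{-C}$ is unattainable. The proofs reduce soft attention to constant-depth algebraic circuits, for which the lower bound method of \citet{LST21} is available.
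\end{abstract}

\section{Introduction}

Circuit complexity is the main source of negative results about Transformers \citep{Vaswani17}. \citet{HAF22} showed that Transformers with unique hard attention recognize only languages in AC$^0$. Because strong lower bounds are known for AC$^0$ \citep{FSS84}, their simulation gives unconditional limitations that survive any polynomial amount of padding. They left soft attention open. It was later placed in TC$^0$ \citep{MS23,Chiang25}, but no superpolynomial lower bound is known against that class for any problem in P. The familiar conclusions that softmax Transformers cannot track state or solve linear equations therefore rest on conjectures such as $\text{TC}^0\ne\text{NC}^1$.

In this work we prove such conclusions without any conjecture, in the setting where a number is presented as a coordinate of a token. This is the usual setting for in-context regression \citep{Garg22}, and it has been studied as language recognition over an infinite alphabet \citep{BKLZ24}. The relevant circuits are then algebraic, and constant-depth algebraic circuits do have superpolynomial lower bounds \citep{LST21}. A Transformer is not an algebraic circuit, however. It exponentiates, normalizes and branches, its weights may be huge, and it is asked only for a decision or an approximation. We show that none of these features lets it escape.

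Our main contribution consists of two theorems. The first concerns \emph{recognition}. A constant-depth Transformer that compares an entry of a product of $n$ matrices of order $3$ with a threshold needs superpolynomial size, whatever its weights, and the same is true for least squares and the determinant. Size here bounds the width, the number of heads, the amount of padding and the length of a chain of thought. The second theorem concerns \emph{approximation}. It says that polynomial-size softmax Transformers of constant depth obtain only $O(\log n)$ correct bits for these problems. For matrix multiplication the position is thus as follows.
\begin{align*}
\text{depth }O(\log n),\ \text{linear size}&:\quad\text{exact computation is possible;}\\
\text{depth }O(1),\ \text{polynomial size}&:\quad\text{error }n^{-\omega(1)}\text{ is impossible.}
\end{align*}
To our knowledge these are the first unconditional superpolynomial lower bounds for softmax Transformers of arbitrary constant depth on smooth, well-conditioned problems. They do not settle the case of a finite alphabet, which still requires lower bounds for TC$^0$.

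\section{Preliminaries}

We write $[i..j]$ for the integers from $i$ to $j$, and take logarithms to base $2$. All cubes are axis-parallel. For a cube $Q\subseteq\R^N$, let $\|g\|_Q$ be the root mean square of $g$ over $Q$.

We use two inequalities for a real polynomial $p$ of degree at most $D$. The first is due to \citet{BG73}: if a measurable set $E\subseteq Q$ has at least half the volume of $Q$, then
\begin{equation}\label{eq:remez}
\sup\nolimits_Q|p|\le(8N)^D\sup\nolimits_E|p|.
\end{equation}
The second is Markov's inequality in $L^2$: if $Q$ has side $\rho$, then
\begin{equation}\label{eq:markov}
\|\partial p/\partial x_i\|_Q\le\frac{(D+1)^2}{\rho}\,\|p\|_Q .
\end{equation}
To see this, recall that the derivative of the $j$th orthonormal Legendre polynomial on $[-1,1]$ has squared norm $j(j+1)(2j+1)/2$. For $j\le D$ these numbers sum to at most $(D+1)^4/4$. Now apply the Cauchy--Schwarz inequality, rescale, and integrate over the other coordinates.

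\section{Algebraic Circuit Complexity}

\subsection{Real Circuits}

Our circuits may form any linear combination for free, and may apply almost any function of one variable.

\begin{definition}
A \emph{real circuit} with inputs $x_1,\dots,x_N$ is a list of gates. An \emph{argument} of a gate is a real affine combination of inputs and earlier gates. Each gate is either the product of two arguments, or $\varphi(h)$ for an argument $h$ and a function $\varphi:\R\to\R$ that is analytic outside a closed discrete set $Z_\varphi$. It is a \emph{step gate} if $\varphi$ is constant on each component of $\R\setminus Z_\varphi$.

Inputs and step gates have \emph{level} $0$. The level of an affine combination is the largest level occurring in it, and the level of any other gate is one more than the largest level of its arguments. The \emph{depth} of the circuit is the largest level, and its \emph{size} is the number of gates.
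\end{definition}

A circuit \emph{computes} every affine combination of its inputs and gates. It \emph{decides} a predicate on a set of points if, on that set, the predicate is a function of the values of the step gates. It is \emph{smooth at $a$} if each $\varphi$ is analytic at the value that its argument takes at $a$. Since step gates reset the level, a circuit of small depth may still make a long sequence of discrete decisions.

For approximation we need a quantitative condition.

\begin{definition}
Let $b\ge2$. A function $\varphi$ is \emph{$b$-tame} if it is $2^b$-Lipschitz, $|\varphi(0)|\le2^b$, and $Z_\varphi$ can be chosen with between $1$ and $b$ points so that the following holds. For each real $t\notin Z_\varphi$, the function $\varphi$ extends holomorphically to the open disc of radius $\operatorname{dist}(t,Z_\varphi)/b$ about $t$, and is bounded there by $2^b(1+|t|)$. A circuit is \emph{$b$-tame} if it has at most $b$ inputs and $b$ gates, all its coefficients have absolute value at most $2^b$, and all its functions are $b$-tame.
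\end{definition}

The identity, ReLU, GELU, SiLU, the sigmoid and $\tanh$ are $b$-tame for all $b$ above an absolute constant, with $Z_\varphi=\{0\}$.

\subsection{Numerical Problems}

Call a square matrix \emph{$n$-close} if each of its entries is within $1/(2n)$ of the corresponding entry of the identity. An $n$-close matrix of order $n$ has condition number at most $3$.

\begin{definition}
An instance of $\product_n$ is a sequence of $n$ matrices of order $3$, each $n$-close, and its value is the $(1,3)$ entry of their product. An instance of $\regression_n$ is an $n$-close matrix $X$ of order $n$ together with $y\in[0,1]^n$, and its value is the first coordinate of the vector $\beta$ minimizing $\|X\beta-y\|$. An instance of $\determinant_n$ is such a matrix $X$, and its value is $\det X$. The \emph{language} of each problem consists of the rational instances, followed by a rational number $t$, whose value is at least $t$.
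\end{definition}

We also use one problem with a natural input distribution.

\begin{definition}
An instance of $\chain_{d,n}$ is a sequence of $d$ matrices of order $n$ with entries in $[0,1/n]$. Its value is the sum of the first row of their product. A \emph{random} instance has independent uniform entries.
\end{definition}

\section{Transformers on Numerical Tokens}

\subsection{General Framework}

The numbers of an instance may be distributed among tokens in any fixed way. They may be followed by padding tokens.

\begin{definition}
A \emph{Transformer of depth $K$ and size $s$} has at most $s$ positions. Position $i$ holds an activation $y_i\in\R^s$, initially an affine function of its token. Each of $K$ layers replaces $y_i$ by an affine function of $(y_i,z_i)$, where $z_i$ has one of the following forms and $U,U'$ are affine maps of $\R^s$.
\begin{itemize}
\item \emph{Attention.} The vector $z_i$ concatenates the outputs of at most $s$ heads. A head has a nonempty set $J$ of unmasked positions and scores $a_j=y_i^\top Ay_j+\beta$ for $j\in J$. Its output is $\sum_{j\in J}\alpha_jy_j$. The weights $\alpha_j$ are the softmax of the scores, or are uniform on the positions of maximum score, or select the leftmost such position.
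\item \emph{Feedforward.} Here $z_i=\varphi(Uy_i)\odot U'y_i$, where $\varphi$ and the product $\odot$ act coordinatewise and $\varphi$ is analytic outside a closed discrete set.
\item \emph{Normalization.} Here $z_i=Uy_i/\sqrt{\nu+\|Uy_i\|^2}$, with $\nu\ge0$ and $0/0=0$.
\end{itemize}
All parameters are real, and may depend on $n$, the layer, the head and the positions involved. The \emph{real output} is an affine function of the final activation at the last position.
\end{definition}

A standard Transformer block is four of these layers. The definition covers residual connections, ordinary and gated feedforward networks, arbitrary masks, and absolute, relative and rotary position embeddings. It includes the UHAT and AHAT architectures of \citet{HAF22}.

To recognize a language, the Transformer generates between $1$ and $s$ tokens from a vocabulary of at most $s$ symbols. At each step it computes one logit per symbol as an affine function of the last activation, appends the first symbol of largest logit, and runs again. Acceptance may be any function of the generated tokens. An ordinary classifier is the case of one generated token.

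\subsection{Bounded Softmax Transformers}

\begin{definition}
A Transformer of size $s$ is a \emph{bounded softmax Transformer} if every head uses softmax, every parameter has absolute value at most $2^s$, every $\nu$ is at least $2^{-s}$, and every $\varphi$ is $s$-tame.
\end{definition}

These conditions allow exponentially large weights. Attention may therefore be very sharp, and large terms may cancel.

\subsection{Prior Results for These Models}

Over a finite alphabet, logarithmic-precision Transformers with polynomial padding recognize exactly TC$^0$ \citep{LK25}. \citet{CPW24} prove unconditional lower bounds for decoders with $L$ layers whose width times precision is at most $n^{2^{-4L}}$. Their proof depends on causal masking. \citet{Koz24} proves lower bounds for one layer at infinite precision. Over rational tokens, \citet{BKLZ24} place unique hard attention in TC$^0$. \citet{ES26} relate averaging attention to arithmetic circuits, and \citet{SXYY26} use an extended arithmetic circuit model to bound from below the cost of evaluating a Transformer.

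For ReLU networks, lower bounds at high accuracy follow from piecewise linearity \citep{Yarotsky17}. That argument fails once a network can multiply. Depth separations for well-behaved functions at constant accuracy face circuit complexity barriers \citep{VRPS21}. The use of numerical inputs to obtain unconditional parallel lower bounds has a precedent in \citet{Mulmuley99}.

\section{\product\ in Logarithmic Depth}

Before turning to lower bounds, we observe that depth is the resource at issue. The construction is the usual balanced product tree, as in \citet{LAGKZ23}.

\begin{proposition}\label{prop:upper}
A bounded softmax Transformer of depth $\lceil\log n\rceil+1$ and size $O(n)$ computes $\product_n$ exactly.
\end{proposition}

\begin{proof}
In the first layer, head $j$ is masked so that it sees only position $j$. This copies all the matrices to the last position. Each further layer is a feedforward layer with $\varphi$ the identity. It multiplies the current matrices in adjacent pairs, using $27$ scalar products for each pair.
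\end{proof}

In the same way, depth $\lceil\log d\rceil+1$ and size $O(dn^3)$ suffice for $\chain_{d,n}$. The identity $(I-A)^{-1}=\prod_{j\ge0}(I+A^{2^j})$ solves $\regression_n$ to error $\varepsilon$ in depth $O(\log\log(n/\varepsilon))$; compare \citet{FCJS24}. High degree alone is not an obstacle to constant depth: a real circuit multiplies $n$ positive scalars in depth $2$, using logarithms and an exponential.

\section{Derivatives of Shallow Circuits}\label{sec:rank}

The polynomial and the rank measure in this section are those of \citet{LST21}, who build on \citet{NW97}, and Lemma~\ref{lem:partition} is their argument. We apply it to the derivatives of a real circuit at a point. Removing non-polynomial gates by expansion at a point goes back to \citet{Strassen73}.

\subsection{A Hard Polynomial}

Fix integers $\Delta\ge1$ and $\lambda\ge8(\Delta+2)$. Put
\[
d_0=2,\qquad d_{j+1}=\lambda d_j^2,\qquad d=d_{\Delta+1}\le(2\lambda)^{2^{\Delta+1}} .
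\]
Fix an integer $k\ge5d^2$ and let $u=\lfloor\sqrt2\,k\rfloor$. Call a circuit \emph{small} if its depth is at most $\Delta$ and its size is less than $2^{k\lambda/(8\Delta)}$.

Define $w_1,\dots,w_d$ by setting $w_i=u$ if $w_1+\dots+w_{i-1}\le0$ and $w_i=-k$ otherwise. Every prefix sum then has absolute value at most $u$. Introduce a variable $x_{i,\sigma}$ for each $i\in[1..d]$ and $\sigma\in\{0,1\}^{|w_i|}$. Given strings $\sigma_1,\dots,\sigma_d$ of these lengths, let $\sigma^+$ concatenate those with $w_i>0$ and let $\sigma^-$ concatenate the others. Set
\[
W(x)=\sum x_{1,\sigma_1}\cdots x_{d,\sigma_d},
\]
where the sum is over all tuples in which one of $\sigma^+,\sigma^-$ is a prefix of the other.

The prefix condition can be checked by reading $\sigma_1,\dots,\sigma_d$ in order and remembering only the part not yet matched. After $i$ steps this part has length $|w_1+\dots+w_i|$, and its values before and after step $i$ determine $\sigma_i$. Hence
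\begin{equation}\label{eq:abp}
W(x)=A_1(x)\cdots A_d(x)\,\mathbf 1 ,
\end{equation}
where $A_i(x)$ has at most $2^u$ rows and columns, each of its entries is $0$ or a variable $x_{i,\sigma}$, the matrix $A_1(x)$ has one row, and $\mathbf1$ is a column of ones.

\begin{lemma}\label{lem:embed}
Let $n\ge d^{6k}$. For each of $\product_n$, $\regression_n$ and $\determinant_n$, a rational affine map sends every $x$ with coordinates in $[0,1/(2n)]$ to an instance. The value of this instance is $W(x)$ for the first two problems and $1+W(x)/(2n)$ for the third.
\end{lemma}

\begin{proof}
For \product\ we use the construction of \citet{BC92}. Splitting \eqref{eq:abp} in halves gives a formula for $W$ with binary sums and products, of depth
\[
\delta\le(u+1)(\log d+2)\le3k\log d .
\]
Let $E_{ij}$ denote the matrix units. For distinct $i,j,l$ we have
\begin{align*}
(I+gE_{ij})(I+hE_{ij})&=I+(g+h)E_{ij},\\
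(I+gE_{il})(I+hE_{lj})(I-gE_{il})(I-hE_{lj})&=I+ghE_{ij}.
\end{align*}
By induction on the formula, $I+WE_{13}$ is a product of at most $4^\delta\le n$ matrices $I\pm xE_{ij}$, where $x$ is a variable. Pad the product with identity matrices.

For \regression, let $A$ be the block matrix with $A_i(x)$ in block $(i-1,i)$ and zeros elsewhere. Its order is at most $(d+1)2^u\le n$, and we pad it with zeros to order $n$. Let $X=I-A$, and let $y$ be the indicator vector of block $d$. The first coordinate of $X^{-1}y=\sum_jA^jy$ is $W(x)$.

For \determinant, use the $n$-close matrix $X+ye_1^\top/(2n)$. Since $\det X=1$, its determinant is $1+e_1^\top X^{-1}y/(2n)$.
\end{proof}

\subsection{Relative Rank}

Let $g$ be a function of the $x_{i,\sigma}$ that is analytic at a point $a$, and let $S\subseteq[1..d]$. Define $M_S(g)$ to be the matrix of the derivatives
\[
\Bigl(\prod_{i\in S}\frac{\partial}{\partial x_{i,\sigma_i}}\Bigr)g\,(a).
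\]
Rows are indexed by the choices of $\sigma_i$ with $i\in S$ and $w_i>0$, and columns by the remaining choices. In particular, $M_\emptyset(g)$ is the scalar $g(a)$. We say that a matrix with these index sets has \emph{shape $S$}, and write $M(g)$ for $M_{[1..d]}(g)$.

The \emph{relative rank} $\mu$ of a matrix is its rank divided by the square root of its number of entries. It is at most $1$, subadditive under sums, and multiplicative under Kronecker products. A limit of matrices of relative rank at most $\beta$ has relative rank at most $\beta$.

The matrix $M(W)$ does not depend on $a$. It contains an identity submatrix of order
\[
R=2^{\min(|\sigma^+|,|\sigma^-|)}\le2^{kd},
\]
obtained by extending the shorter string with zeros. Since $|\sigma^+|$ and $|\sigma^-|$ differ by at most $u$,
\begin{equation}\label{eq:full}
\text{every matrix of shape $[1..d]$ and rank at least $R$ has }\mu\ge2^{-u/2}>2^{-k}.
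\end{equation}

\begin{lemma}\label{lem:partition}
Let $|S|\ge d_{j+1}$, let $P$ be a partition of $S$, and let $A_B$ be a matrix of shape $B$ for each $B\in P$. Suppose that $\beta\ge2^{-k\lambda/4}$ and that $\mu(A_B)\le\beta$ whenever $|B|\ge d_j$. Then $\mu(\bigotimes_{B\in P}A_B)\le\beta$.
\end{lemma}

\begin{proof}
This is immediate if some block has at least $d_j$ elements. Otherwise there are at least $\lambda d_j$ blocks. Suppose a block $B$ has $p$ positive and $q$ negative indices. Since $2p^2\ne q^2$, we have $|p\sqrt2-q|\ge1/(\sqrt2\,|B|)$. Using $k\ge5d^2$, we obtain
\[
|pu-qk|\ge\frac{k}{\sqrt2\,|B|}-|B|\ge\frac{k}{2|B|}.
\]
The matrix $A_B$ has $2^{pu}$ rows and $2^{qk}$ columns, so $\mu(A_B)\le2^{-|pu-qk|/2}\le2^{-k/(4d_j)}$. Multiplying over the blocks proves the claim.
\end{proof}

\begin{lemma}\label{lem:rank}
If a small circuit is smooth at $a$ and computes $g$, then $\mu(M_S(g))\le2^{-2k}$ whenever $|S|\ge d_\Delta$.
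\end{lemma}

\begin{proof}
Let $q\ge1$ bound the size, and put $\beta_j=(qd^d)^j2^{-k\lambda/4}$. We prove by induction that an affine combination $h$ of level at most $j$ satisfies $\mu(M_S(h))\le\beta_j$ whenever $|S|\ge d_j$. At level $0$ the function $h$ is affine near $a$, so these matrices vanish.

For the inductive step, let $|S|\ge d_{j+1}$ and let $h,h'$ have level at most $j$. The chain and product rules give
\begin{align*}
M_S(\varphi(h))&=\sum_{P}\varphi^{(|P|)}(h(a))\bigotimes_{B\in P}M_B(h),\\
M_S(hh')&=\sum_{B\subseteq S}M_B(h)\otimes M_{S\setminus B}(h'),
\end{align*}
where $P$ ranges over the partitions of $S$. Each sum has at most $d^d$ terms, and each term has relative rank at most $\beta_j$ by Lemma~\ref{lem:partition}. Inputs and step gates contribute nothing to $M_S$. An affine combination involves at most $q$ other gates, which gives the bound $\beta_{j+1}$.

Finally, $d^d\le2^k$ and $q^\Delta\le2^{k\lambda/8}$, so $\beta_\Delta\le2^{k\Delta-k\lambda/8}\le2^{-2k}$.
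\end{proof}

We will apply these lemmas with the following parameters. Given $n$ with $\log n\ge d^3$, take $k=\lfloor\log n/(6\log d)\rfloor$. Then $n\ge d^{6k}$ and $k\ge\log n/(12\log d)\ge5d^2$. A circuit of depth at most $\Delta$ is therefore small if its size is less than
\begin{equation}\label{eq:small}
n^{\lambda/(192\,\Delta\,2^\Delta\log(2\lambda))}.
\end{equation}

\section{From Transformers to Circuits}

In this section we prove our first main result.

\begin{theorem}\label{thm:recognition}
For every $K$ there is a $\gamma>0$ such that the following holds for all sufficiently large $n$. A Transformer of depth $K$ that recognizes the language of $\product_n$, $\regression_n$ or $\determinant_n$ has size at least $n^{(\log n)^\gamma}$. The size remains superpolynomial if $K=o(\log\log\log n)$.
\end{theorem}

The theorem also rules out exact computation of the value, since the value could then be compared with $t$. We begin with the simulation.

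\begin{lemma}\label{lem:simulate}
The real output of a Transformer of depth $K$ and size $s$ is computed by a real circuit of depth at most $4K$ and size $O(Ks^4)$. Acceptance is decided by a real circuit of depth at most $4K$ and size $O(Ks^5)$.
\end{lemma}

\begin{proof}
An attention score is an affine combination of $s$ products. The softmax weights are
\begin{equation}\label{eq:softmax}
\alpha_j=\Bigl(\sum_{l\in J}\exp(a_l-a_j)\Bigr)^{-1}.
\end{equation}
Multiplying them by the values completes the layer, which adds at most four levels and $O(s^4)$ gates.

For hard attention, step gates compare all pairs of scores, and further step gates mark the selected positions. Averaging needs one reciprocal and one product before the multiplication by values. Feedforward and normalization layers add at most three levels.

Each generated token is likewise selected by step gates, and its embedding is an affine combination of those gates. It therefore has level $0$. Repeating the construction for up to $s$ steps multiplies the size by $O(s)$ and does not increase the depth.
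\end{proof}

The next lemma passes from deciding a predicate to the derivatives of its boundary. The perturbation used to handle multiple zeros follows an idea of \citet{Burgisser04}. The expansion of an implicit function is of the kind used by \citet{CKS19}.

\begin{lemma}\label{lem:decide}
Let $Q$ be a cube. No small circuit with inputs $(x,t)$ decides $W(x)\ge t$ on all rational points with $x\in Q$.
\end{lemma}

\begin{proof}
Suppose that one does. Let $H$ be the graph $t=W(x)$. A \emph{tube} is a set
\[
\{(x,t):x\in V,\ |t-W(x)|<r\},
\]
where $r>0$ and $V\subseteq Q$ is an open ball.

\emph{Finding a test that vanishes on $H$.} We process the gates in order, maintaining a tube $T$ on which the processed part of the circuit is smooth. Product gates need no action. Consider a gate $\varphi(h)$. If $h\notin Z_\varphi$ at some point of $H\cap T$, shrink $T$ around that point until $h(T)$ avoids $Z_\varphi$. Otherwise $h$ maps the connected set $H\cap T$ into a discrete set, and so has a constant value $z$ there. If $h=z$ throughout $T$, replace $\varphi$ by the constant $\varphi(z)$. If not, stop and put $F=h-z$.

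The process must stop. Otherwise all step gates would be constant on a tube, although every tube contains rational points on both sides of $H$. We have thus found a function $F$, computed by a small circuit that is smooth on $T$, which vanishes on $H\cap T$ but not on all of $T$.

\emph{Moving to a regular level set.} By analyticity, $F=(t-W(x))^eG$ for some $e\ge1$ and some analytic $G$ that is nonzero at a point $(a,W(a))$. Changing the sign of $F$ if necessary, assume that $G$ is positive there. Near this point we have $F=L^e$, where $L=(t-W(x))G^{1/e}$ is analytic and $\partial_tL\ne0$.

The implicit function theorem gives functions $f_c(x)$, jointly analytic in $(x,c)$ near $(a,0)$, with $L(x,f_c(x))=c$ and $f_0=W$. Fix a small $c\ne0$ and let $t_c=f_c(a)$. Then
\[
F(x,f_c(x))=c^e\qquad\text{and}\qquad\partial_tF(a,t_c)\ne0 .
\]

\emph{Bounding the rank.} Put $F_j(x)=\partial_t^jF(x,t_c)$, and take all derivative matrices at $a$. The matrix $M_B(F_j)$ is a limit of finite differences, each a linear combination of $j+1$ matrices $M_B(F(\cdot,t))$. Lemma~\ref{lem:rank} therefore gives
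\begin{equation}\label{eq:Fj}
\mu(M_B(F_j))\le(d+1)2^{-2k}\qquad\text{for }j\le d\text{ and }|B|\ge d_\Delta .
\end{equation}
Differentiating the identity $F(x,f_c(x))=c^e$ shows that, for nonempty $S$,
\[
\sum_{B\subseteq S}\ \sum_{P}M_B(F_{|P|})\otimes\bigotimes_{C\in P}M_C(f_c)=0,
\]
where $P$ ranges over the partitions of $S\setminus B$. The only term involving $M_S(f_c)$ is $F_1(a)M_S(f_c)$, and $F_1(a)\ne0$. By induction on $|S|$, the matrix $M_S(f_c)$ lies in the span of the matrices
\[
\bigotimes_{B\in P}M_B(F_{j_B}),\qquad P\text{ a partition of }S,\quad j_B\in[0..d].
\]
There are at most $d^d(d+1)^d$ of these. For $S=[1..d]$, Lemma~\ref{lem:partition} and \eqref{eq:Fj} now give
\[
\mu(M(f_c))\le d^d(d+1)^{d+1}2^{-2k}\le d^{3d}2^{-2k}\le2^{-k}.
\]
Letting $c\to0$ yields $\mu(M(W))\le2^{-k}$, which contradicts \eqref{eq:full}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
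Take $\Delta=4K$ and
\[
\lambda=\Bigl\lfloor\tfrac12(\log n)^{1/(3\cdot2^{\Delta+1})}\Bigr\rfloor .
\]
For large $n$ we have $\lambda\ge8(\Delta+2)$ and $d^3\le\log n$. Choose $k$ as at the end of Section~\ref{sec:rank}. By Lemmas~\ref{lem:embed} and~\ref{lem:simulate}, a recognizer of size $s$ gives a circuit of depth at most $\Delta$ and size $O(Ks^5)$ that decides $W(x)\ge t$ on the rational points over a cube. By Lemma~\ref{lem:decide}, its size is at least \eqref{eq:small}.

For fixed $K$, the exponent in \eqref{eq:small} is at least a positive power of $\log n$. If $K=o(\log\log\log n)$, then $2^\Delta=(\log\log n)^{o(1)}$ and $\log\lambda=(\log\log n)^{1-o(1)}$, so the exponent still tends to infinity.
\end{proof}

The number of generated tokens is bounded here in terms of $n$, independently of the bit lengths of the inputs. There is thus no conflict with the simulation of polynomial time by chain of thought \citep{MS24}.

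\section{A Normal Form for Soft Attention}

Theorem~\ref{thm:recognition} uses inputs arbitrarily close to the threshold. Our second main result shows that the obstruction is already present at inverse polynomial accuracy.

\begin{theorem}\label{thm:approx}
For all $K$ and $c\ge1$ there are constants $C$ and $d$ such that the following holds for all sufficiently large $n$. Consider any bounded softmax Transformer of depth $K$ and size at most $n^c$.
\begin{enumerate}
\item For each of $\product_n$, $\regression_n$ and $\determinant_n$, its real output has error at least $n^{-C}$ on some instance.
\item Its root mean square error on a random instance of $\chain_{d,n}$ is at least $n^{-C}$.
\end{enumerate}
\end{theorem}

A direct Taylor expansion does not suffice, because the Lipschitz constant may be exponential and the expansion may be valid only on an exponentially small region. Instead we find a cube of inverse polynomial side on which every gate can be replaced by a polynomial. The key step is that polynomials have small \emph{relative} variation on most small cubes, however large their coefficients are.

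\begin{lemma}\label{lem:flat}
Let $p_1,\dots,p_m$ be polynomials on $\R^N$ of degree at most $D$, where $m,D\ge1$. Let $0<\eta\le1$. Cut a cube $Q$ of side $\rho$ into congruent cubes of side at most $\rho\eta/(128mN^2D^2)$. Then at least half of these cubes contain a point $a$ such that
\[
|p_i(x)-p_i(a)|\le\eta\,|p_i(a)|
\]
for all $i$ and all $x$ in the same cube.
\end{lemma}

\begin{proof}
Rescale so that $\rho=1$, and ignore any zero polynomials. Put $r=1/(8mND)$. Call $(a,v)\in Q\times[-1,1]^N$ \emph{bad} if some polynomial $z\mapsto p_i(a+zv)$ has a complex root with $|z|\le r$.

Fix $v\ne0$. On almost every line $a_0+\tau v$, the restrictions of the $p_i$ have at most $mD$ complex roots in total. The bad values of $\tau$ then have measure at most $2rmD$. Parametrize these lines by the points where they enter $Q$. The facet perpendicular to axis $l$ contributes the Jacobian $|v_l|\le1$, so the bad points $a$ have volume at most $2rmDN=1/4$. It follows that for at least half of the points $a$, at least half of the directions $v$ are not bad.

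Fix such an $a$ and an index $i$. Then $p_i(a)\ne0$, and we can write
\[
p_i(a+zv)=p_i(a)\Bigl(1+\sum_{j\ge1}c_j(v)z^j\Bigr),
\]
where $c_j$ is a polynomial of degree at most $j$. If $(a,v)$ is not bad, factoring in $z$ gives $|c_j(v)|\le(D/r)^j$. By \eqref{eq:remez}, for every $v\in[-1,1]^N$ we have
\[
|c_j(v)|\le(8ND/r)^j=(64mN^2D^2)^j .
\]
For $|z|\le\eta/(128mN^2D^2)$, the sum over $j\ge1$ is therefore at most $\eta$ in absolute value. The points $a$ under consideration fill half of $Q$, so they meet at least half of the small cubes.
\end{proof}

In the next two lemmas, the constants hidden by $O(\cdot)$ depend only on $\Delta$.

\begin{lemma}\label{lem:normal}
Suppose a $b$-tame circuit of depth at most $\Delta$ computes $g$. Let $f$ be continuous on a cube $Q\subseteq[0,1]^N$ of side $\rho$. Then each function $\varphi$ in the circuit can be replaced by a polynomial so that the new circuit computes a polynomial $p$ of degree $b^{O(1)}$ with
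\[
\|p-f\|_{Q'}\le2^\Delta\|g-f\|_Q+2^{-b}
\]
on some cube $Q'\subseteq Q$ of side at least $\rho\,b^{-O(1)}$.
\end{lemma}

\begin{proof}
A tame step function is constant, so we may ignore step gates. By induction on levels, all gates and arguments are bounded by $2^{O(b)}$ on $Q$. Let $E=O(b)$ be a sufficiently large integer, specified below.

We construct cubes $Q=Q_0\supseteq Q_1\supseteq\dots\supseteq Q_\Delta$. At stage $j$ we replace the functions at level $j$ by polynomials of degree at most $E$. Each gate of level at most $j$ then computes a polynomial of degree at most $E^j$. Let $\delta_j$ be the largest difference on $Q_j$ between such a gate and its original, so that $\delta_0=0$.

At stage $j$, each gate $\varphi(h)$ of level $j$ already has a polynomial $\tilde h$ in place of its argument. Apply Lemma~\ref{lem:flat} on $Q_{j-1}$, with $\eta=1/(2b)$, to the at most $b^2$ polynomials $\tilde h-z$ with $z\in Z_\varphi$. The side shrinks by a factor $b^{O(1)}$. Since at least half of the small cubes satisfy the lemma, we can choose one of them, $Q_j$, with
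\[
\|g-f\|_{Q_j}^2\le2\|g-f\|_{Q_{j-1}}^2 .
\]
Let $a\in Q_j$ be the point given by the lemma. For every gate under consideration and all $x\in Q_j$,
\[
|\tilde h(x)-\tilde h(a)|\le\frac{\operatorname{dist}(\tilde h(a),Z_\varphi)}{2b}.
\]

If the distance on the right is zero, then $\tilde h$ is constant on $Q_j$, and we replace $\varphi$ by the constant $\varphi(\tilde h(a))$. Otherwise $\tilde h(x)$ stays within half the radius of the disc in the definition of tameness. We then replace $\varphi$ by its Taylor polynomial of degree $E$ at $\tilde h(a)$. By Cauchy's estimate, this changes $\varphi(\tilde h(x))$ by at most $2^b(1+|\tilde h(a)|)2^{-E}$.

Affine combinations, products of bounded values, and tame functions each amplify errors by at most $2^{O(b)}$. Provided that $\delta_{j-1}\le1$, we therefore have
\[
\delta_j\le2^{O(b)}(\delta_{j-1}+2^{-E}).
\]
A sufficiently large $E=O(b)$ keeps all errors below $1$ and makes the output error at most $2^{-b}$. Take $Q'=Q_\Delta$.
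\end{proof}

\begin{lemma}\label{lem:approx}
Let $f$ be a polynomial of degree at most $d$ on a cube $Q\subseteq[0,1]^N$ of side $\rho$. Suppose there is a $0/1$ matrix $\Phi$ such that, for every $a$, the function $x\mapsto f(a+\Phi x)$ has derivative matrix $M(W)$ at $x=0$. If $b\ge d$ and a small $b$-tame circuit computes $g$, then
\[
\|g-f\|_Q\ge\bigl(\rho\,2^{-k}b^{-O(1)}\bigr)^d-2^{-b}.
\]
\end{lemma}

\begin{proof}
Take $p$ and $Q'$ from Lemma~\ref{lem:normal}. For $a\in Q'$, let $M_a$ be the matrix $M(x\mapsto p(a+\Phi x))$ at $x=0$. The circuit for $p$ is small and smooth everywhere. By Lemma~\ref{lem:rank} and \eqref{eq:full}, every $M_a$ has rank less than $R$.

Restrict to the rows and columns of the identity submatrix of $M(W)$. The restriction of $M_a$ is singular, so it is at Frobenius distance at least $1$ from the identity, for every $a\in Q'$.

Each of the $R^2$ entries of their difference is a derivative of $p-f$ at $a$ along $d$ columns of $\Phi$. By \eqref{eq:markov}, differentiating along one column increases the norm $\|\cdot\|_{Q'}$ by a factor of at most $b^{O(1)}/\rho$. Averaging the squared Frobenius distance over $a$ gives
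\[
1\le R\,\bigl(b^{O(1)}/\rho\bigr)^d\,\|p-f\|_{Q'} .
\]
The claim follows from $R\le2^{kd}$ and the bound in Lemma~\ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Put $s=n^c$, rounded up, and $\Delta=4K$. Hidden constants may now depend on $K$ and $c$.

We first make the circuit of Lemma~\ref{lem:simulate} tame. In \eqref{eq:softmax}, replace $\exp(t)$ by $\exp(\min(t,\Lambda))$ and the reciprocal by $1/\max(t,1)$. The sum in \eqref{eq:softmax} is always at least $1$. If no exponential is clipped, the weight is unchanged. If one is clipped, both the old and the new weight are at most $e^{-\Lambda}$.

All activations, before and after this change, are bounded by $2^{O(s)}$, and each original layer is $2^{O(s)}$-Lipschitz on that range. A suitable $\Lambda=O(s)$ therefore changes the output by at most $2^{-s}$. The two new functions are $O(s)$-tame, with exceptional sets $\{\Lambda\}$ and $\{1\}$. Normalization uses $(\nu+\max(t,0))^{-1/2}$, which is $O(s)$-tame with exceptional set $\{0\}$. The resulting circuit has depth at most $\Delta$ and size $O(n^{4c})$, and it is $b$-tame for some $b=n^{O(1)}$ with $b\ge n$.

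Choose a constant $\lambda\ge8(\Delta+2)$ so large that the exponent in \eqref{eq:small} exceeds $4c+1$. This fixes the constant $d$. Choose $k$ as at the end of Section~\ref{sec:rank}. For large $n$ the circuit is small, and $2^k\le n$.

For the first assertion, compose the circuit with the map of Lemma~\ref{lem:embed}, rescaling the output in the case of the determinant. This preserves size and depth, and increases $b$ at most polynomially. Apply Lemma~\ref{lem:approx} with $f=W$, with $\Phi$ the identity, and with $\rho=1/(2n)$.

For the second assertion, let $f$ be the value of $\chain_{d,n}$ on the cube of all instances, so that $\rho=1/n$. Let $\Phi x=(A_1(x),\dots,A_d(x))$, with each matrix padded by zeros to order $n$. Since $f$ is linear in each matrix, \eqref{eq:abp} shows that the hypothesis of Lemma~\ref{lem:approx} holds.

In both cases the Transformer's error is at least $n^{-O(d)}-2^{-b}-2^{-s}$. This is at least $n^{-C}$ for a suitable constant $C$.
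\end{proof}

\section{Discussion and Conclusions}

We have shown that constant-depth Transformers of polynomial size cannot decide threshold questions about matrix products, least squares or determinants, and that bounded softmax Transformers cannot approximate these quantities to superpolynomial accuracy. For numerical tokens, algebraic circuits thus play the role for soft attention that AC$^0$ plays for unique hard attention. Since $\chain_{d,n}$ is computed exactly in depth $\lceil\log d\rceil+1$ and size $O(dn^3)$, Theorem~\ref{thm:approx} also shows that no fixed depth can be compensated by a fixed polynomial increase in width, heads and padding.

The argument uses only the circuit simulation, so it applies to other architectures. A diagonal state-space layer of the form
\[
h_i=\sum_{j\le i}\exp\Bigl(\sum_{j<l\le i}a_l\Bigr)\odot v_j
\]
is a real circuit of constant depth and polynomial size. Adding such layers does not evade Theorem~\ref{thm:recognition}. By contrast, one recurrence $h_i=h_{i-1}A_i$ with full matrices computes \product\ exactly. This gives an unconditional numerical counterpart of the separation that \citet{MPS24} derive from $\text{TC}^0\ne\text{NC}^1$.

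Our results do not apply when numbers are spelled out digit by digit, and the exponent $C$ in Theorem~\ref{thm:approx} depends on the depth and the size. Informally, the two restrictions have the same cause. A network of polynomial size can read $O(\log n)$ bits of each input and then simulate threshold circuits. A lower bound at one fixed polynomial accuracy, valid for all constant depths and polynomial sizes, should therefore be expected to require Boolean lower bounds.

Several questions remain. There is a large gap between the depth $\log\log\log n$ in Theorem~\ref{thm:recognition} and the depth $\log n$ in Proposition~\ref{prop:upper}. It is also open whether Theorem~\ref{thm:approx} holds without any bound on the weights, and whether its average-case statement extends to least squares with Gaussian data.

\end{document}
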